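\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\bin}{\operatorname{Bin}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{The sharp rate for spectra of random submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random submatrix, empirical spectral distribution, concentration of measure, graded matrix}
\subjclass[2020]{60B20, 60E15, 15A18}
\begin{abstract}
Chatterjee and Ledoux proved that the spectral distribution function of a random $k\times k$ principal submatrix of any Hermitian matrix lies at expected uniform distance $O(k^{-1/2}\log k)$ from its mean, and conjectured that the logarithm can be removed. We disprove this conjecture and show that the worst case is $(\frac12+o(1))\sqrt{(\log k)/k}$. More generally, we find the exact asymptotics of the worst case as $k\to\infty$, uniformly in the order $n>k$ of the matrix. The results also hold for singular values of $k\times n$ submatrices. The examples are built from graded Cauchy matrices.
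\end{abstract}
\maketitle

Write $[n]=\{1,\ldots,n\}$. If $M$ is a matrix, $M(R;C)$ stands for its submatrix with row set $R$ and column set $C$. If $A$ is Hermitian of order $k$, then $F_A(x)$ is the proportion of its $k$ eigenvalues that lie in $(-\infty,x]$.

Let $1\le k<n$, and let $S$ be a uniformly distributed $k$-element subset of $[n]$. Given a Hermitian matrix $M$ of order $n$, put
\[
A=M(S;S),\qquad F(x)=\ee F_A(x),\qquad \Delta=\|F_A-F\|_\infty .
\]
We study the worst case
\[
D(n,k):=\sup_M \ee\Delta ,
\]
where $M$ runs over all Hermitian matrices of order $n$. Chatterjee and Ledoux \cite{cl09} proved that $D(n,k)\le(13+\sqrt8\log k)/\sqrt k$. In their Remark (ii) they conjectured that $D(n,k)\le C/\sqrt k$ for a universal constant $C$. The first theorem shows that this is false, and gives the true rate with its constant.

\begin{thm}\label{main}
As $k\to\infty$, uniformly in $n\ge k\log k$,
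\begin{equation}\label{rate}
\sqrt k\,D(n,k)=\frac12\sqrt{\log k}+O\biggl(\frac{\log\log k}{\sqrt{\log k}}\biggr),
\end{equation}
and the upper bound in \eqref{rate} is valid for all $n>k$. For all $k<n$, all $M$ and all $r\ge0$,
\begin{equation}\label{tail}
\pp(\Delta\ge k^{-1/2}+r)\le 2\sqrt k\,e^{-2kr^2}.
\end{equation}
This is sharp in the following sense: for fixed $\theta>1/2$, uniformly in $n\ge k\log k$,
\begin{equation}\label{sharptail}
\sup_M\pp\bigl(\Delta\ge\theta\sqrt{(\log k)/k}\bigr)=k^{1/2-2\theta^2+o(1)}.
\end{equation}
\end{thm}

The second theorem covers every $n>k$. Let
\[
m=\min\{k,n-k\},\qquad v=\frac{k(n-k)}{n},\qquad \ell=\log\frac{k}{\sqrt v},
\]
so that $m/2\le v\le m$ and $\frac12\log k\le\ell\le 1+\log k$. For $0<a<1$ and $a\le b\le1$ let $K(b,a)=b\log\frac ba+(1-b)\log\frac{1-b}{1-a}$, and for $t\ge0$ define
\[
\psi(t):=\sup\{b-a: K(b,a)\le t\}.
\]

\begin{thm}\label{alln}
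As $k\to\infty$, uniformly in $n>k$,
\begin{equation}\label{general}
D(n,k)=(1+o(1))\,\frac vk\,\psi\Bigl(\frac{\ell}{v}\Bigr).
\end{equation}
In the range $m\ge(\log k)^3$ we have, more precisely,
\begin{equation}\label{gauss}
D(n,k)=\biggl(1+O\Bigl(\frac{\log\log k}{\log k}\Bigr)\biggr)\frac1k\sqrt{\frac{v\ell}{2}} .
\end{equation}
Theorems \ref{main} and \ref{alln} remain true if $M$ runs over all square matrices of order $n$, $A=M(S;[n])$, and $F_A$ is the distribution function of the $k$ singular values of~$A$.
\end{thm}

\noindent{\it Remarks.} (i) If $k/n\to p\in[0,1)$, then $D(n,k)\sim\frac12\sqrt{(1-p)(\log k)/k}$. So the conjecture fails already for $n=2k$. For large $k$ and any $n>k$, the order of $kD(n,k)$ is $\min\{m,\sqrt{m\log k}\}$.

(ii) The main contribution is the lower bounds. The best earlier lower bound that we know of has order $k^{-1/2}$ and comes from diagonal matrices~\cite{cl09}. An upper bound of order $\sqrt{(\log k)/k}$ was anticipated in \cite{cl09}. It follows from the argument given there together with known bounded difference inequalities for sampling without replacement; see Sambale and Sinulis \cite[Proposition~1.4]{ss20} and their references. Guntuboyina and Leeb \cite{gl09} proved Gaussian tail bounds for the spectral distribution function at a single point, for matrices with independent rows. Our upper bounds use standard methods, with attention to the constants.

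(iii) No other centering restores the rate $k^{-1/2}$. If $A'$ is an independent copy of $A$ and $F_0$ is any deterministic function, Jensen's inequality gives $\ee\Delta\le\ee\|F_A-F_{A'}\|_\infty\le2\,\ee\|F_A-F_0\|_\infty$.

(iv) Our examples are real and positive semidefinite, and their entries have very different sizes. For singular values this last feature can be avoided. We show at the end of the paper that, for a suitable $n=n(k)$, the lower bound in \eqref{rate} is achieved by a matrix of zeros and ones.

(v) The examples use the classical fact that the orders of magnitude of the singular values of a strongly scaled matrix can be read from its minors. See Stewart \cite{stewart84}, Hook \cite{hook15}, and Kaveh and Makhnatch \cite{km18} for results of this type. We prove the case that we need.
\vskip.1in

{\it A small illustration.} Let $T$ be large and
\[
B=\begin{pmatrix}T^2/2&T/3\\ T/3&1/4\end{pmatrix}.
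\]
The first row alone has a singular value of order $T^2$, and the second row alone has one of order $T$. The two rows together have singular values of orders $T^2$ and $1$. Now choose a nonempty set of rows. The number of singular values above $T^{3/2}$ tells whether the first row was chosen. The number above $T^{1/2}$ is always $1$. The number above $T^{-1/2}$ is the number of chosen rows. Thus the dependence on the sample is switched off, and then on again, as the threshold moves.

Informally, the proof exploits this as follows. We split $[n]$ into many blocks. At each of about $\sqrt k$ thresholds, we switch on a different half of the blocks. The eigenvalue counts at these thresholds then behave like $\sqrt k$ independent normal variables of variance $k/4$, whose maximum is about $\frac12\sqrt{k\log k}$.
\vskip.1in

{\it Sampling without replacement.} We shall use two known results about the random set $S$.

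\begin{thm}[Hoeffding \cite{hoeffding63}, Theorem 4]\label{hoef}
If $U\subset[n]$ and $\phi:\rr\to\rr$ is convex, then $\ee\phi(|S\cap U|)\le\ee\phi(\bin(|U|,k/n))$.
\end{thm}

\begin{thm}[Negative association; Joag-Dev and Proschan \cite{jp83}]\label{na}
If $U,U'\subset[n]$ are disjoint and $\phi:\rr\to\rr$ is monotone, then $\cov(\phi(|S\cap U|),\phi(|S\cap U'|))\le0$.
\end{thm}

We also need some properties of $\psi$, which up to normalization is the inverse of Vajda's optimal bound in Pinsker's inequality \cite{vajda70}. It is nondecreasing, $\psi(0)=0$, and it is concave because $K$ is jointly convex. Hence
\begin{equation}\label{slow}
\psi(t)\le\psi(ct)\le c\,\psi(t)\qquad(c\ge1).
\end{equation}
Pinsker's inequality gives $\psi(t)\le\sqrt{t/2}$, and the choice $a=1/2$ shows that $\psi(t)\sim\sqrt{t/2}$ as $t\to0$. Also $\psi(t)\uparrow1$ as $t\to\infty$. So $\psi(t)$ is comparable to $\min\{1,\sqrt t\}$. Finally, let $P,Q$ be probability measures on a finite set, and let $t<\infty$ be the relative entropy of $Q$ with respect to $P$. Then
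\begin{equation}\label{tv}
\max_E\,(Q(E)-P(E))\le\psi(t),
\end{equation}
since relative entropy does not increase on passing to the partition $\{E,E^c\}$.

Call a function $f$ on the $k$-element subsets of $[n]$ {\it Lipschitz} if it changes by at most $1$ when one element of the set is replaced by another. Let
\[
V=\min\{k,v+1\},\qquad \Phi(t)=\min\bigl\{\sqrt{Vt/2},\ m\psi(t/m)\bigr\}.
\]
The next lemma combines Marton's entropy argument \cite{marton86} with a finite population correction like that of Serfling \cite{serfling74}.

\begin{lem}\label{conc}
If $f,f_1,\ldots,f_N$ are Lipschitz functions of $S$ with mean zero, then
\[
\pp(f\ge r)\le e^{-2r^2/V}\quad(r\ge0),\qquad \ee\max_{i\le N}f_i\le\Phi(\log N).
\]
\end{lem}
\begin{proof}
It suffices to show that for every event $G$ determined by $S$,
\begin{equation}\label{cond}
\ee(f\mid G)\le\Phi(t)\quad\text{if }\pp(G)=e^{-t}.
\end{equation}
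Indeed, the first claim follows by taking $G=\{f\ge r\}$. For the second, let $G_i$ be the event that $i$ is the first index attaining the maximum. As $\Phi$ is concave and nondecreasing,
\[
\ee\max_i f_i\le\sum_{i:\,\pp(G_i)>0}\pp(G_i)\,\Phi\Bigl(\log\frac1{\pp(G_i)}\Bigr)\le\Phi(\log N).
\]

To prove \eqref{cond}, generate $S=\{\pi_1,\ldots,\pi_k\}$ by successive draws without replacement, and let $d_i=\ee(f\mid\pi_1,\ldots,\pi_i)-\ee(f\mid\pi_1,\ldots,\pi_{i-1})$. Fix $\pi_1,\ldots,\pi_{i-1}$ and two possible values $x\ne y$ of $\pi_i$. Interchanging the labels $x$ and $y$ carries the conditional law of the draws given $\pi_i=x$ to their conditional law given $\pi_i=y$. It changes $S$ by one replacement if $y\notin S$, and not at all otherwise. Given $\pi_i=x$, the event $y\notin S$ has probability $\gamma_i=(n-k)/(n-i)$. So $d_i$, as a function of $\pi_i$, has mean zero and oscillation at most $\gamma_i$.

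Let $Q=\pp(\,\cdot\mid G)$. Consider the relative entropy of the conditional law of $\pi_i$ given $\pi_1,\ldots,\pi_{i-1}$ under $Q$, with respect to the same conditional law under $\pp$, and let $t_i$ be its $Q$-expectation. The chain rule gives $\sum_it_i=t$. By \eqref{tv} and Jensen's inequality,
\[
\ee(f\mid G)=\sum_{i=1}^k\ee_Q d_i\le\sum_{i=1}^k\gamma_i\psi(t_i).
\]
We have $\gamma_i\le1$ and $\sum_i\gamma_i^2\le1+(n-k)^2\int_{n-k}^nx^{-2}dx=1+v$. The bound $\psi(t_i)\le\sqrt{t_i/2}$ and the Cauchy--Schwarz inequality therefore give $\ee(f\mid G)\le\sqrt{Vt/2}$. Concavity gives $\ee(f\mid G)\le k\psi(t/k)$. Since $f$ is also a Lipschitz function of $[n]\setminus S$, the last bound holds with $n-k$ in place of $k$ as well.
\end{proof}

In the opposite direction we need a standard moderate deviation estimate, which we prove by Cram\'er's change of measure.

\begin{lem}\label{signs}
There is an absolute constant $\rho>0$ with the following property. Let $\sigma_i$ be independent uniform signs, and let $y_i$ be finitely many real numbers with $\sum y_i^2=1$ and $\sum y_i^4\le\kappa$. If $\lambda\ge1$ and $\lambda^2\kappa\le\rho$, then
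\[
\pp\Bigl(\sum\sigma_iy_i\ge\lambda(1-\lambda^2\kappa)\Bigr)\ge\frac{\rho}{\lambda}e^{-\lambda^2/2}.
\]
\end{lem}
\begin{proof}
Let $W=\sum\sigma_iy_i$ and $\Lambda(x)=\sum\log\cosh(xy_i)$. For $0\le x\le\lambda$,
\[
\Lambda''(x)=\sum y_i^2(1-\tanh^2(xy_i))\in[1-\lambda^2\kappa,1].
\]
So $\mu:=\Lambda'(\lambda)\ge\lambda(1-\lambda^2\kappa)$ and $\lambda\mu-\Lambda(\lambda)=\int_0^\lambda x\Lambda''(x)\,dx\le\lambda^2/2$.

Let $dQ=e^{\lambda W-\Lambda(\lambda)}d\pp$ and assume $\rho\le1/2$. Under $Q$ the summands of $W$ are independent, and $W$ has mean $\mu$ and variance in $[1/2,1]$. The centered absolute third moments of the summands add up to at most $8\sum|y_i|^3\le8\sqrt\kappa$. By the Berry--Esseen theorem, the distribution function of $W$ under $Q$ is uniformly within $O(\sqrt\kappa)$ of the normal one with the same mean and variance. Hence, with absolute constants $c,C>0$,
\[
Q(\mu\le W\le\mu+1/\lambda)\ge c/\lambda-C\sqrt\kappa\ge c/(2\lambda)
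\]
if $\rho$ is small enough. On this event $d\pp/dQ\ge e^{-1-\lambda^2/2}$, and the lemma follows.
\end{proof}
\vskip.1in

{\it Graded matrices.} The following lemma is the heart of the construction. It realizes an arbitrary sequence of the switches seen in the illustration.

\begin{lem}\label{switch}
Let $u_j,c_j\in\{0,1,\ldots,h\}$ and $\ep_j\in\{0,1\}$ for $1\le j\le J$. For $R\subset[h]$ put
\[
\nu_j(R)=\begin{cases}|R\cap[u_j]|&\text{if }\ep_j=1,\\ c_j&\text{if }\ep_j=0.\end{cases}
\]
For every sufficiently large integer $T$ there is a rational $h\times h$ matrix $B$ with the following property. Whenever
\begin{equation}\label{mono}
\nu_1(R)\le\nu_2(R)\le\cdots\le\nu_J(R)\le|R|,
\end{equation}
the matrix $B(R;[h])$ has exactly $\nu_j(R)$ singular values greater than $T^{J-j+1/2}$, for each $1\le j\le J$.
\end{lem}
\begin{proof}
For $i,r\in[h]$ define
\[
\alpha_i=\#\{j:\ep_j=1,\ u_j\ge i\},\qquad\beta_r=\#\{j:\ep_j=0,\ c_j\ge r\},
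\]
and let
\[
B_{ir}=\frac{T^{\alpha_i+\beta_r}}{i+r}.
\]
Let $R=\{i_1<\cdots<i_q\}$, and let $s_1\ge\cdots\ge s_q$ be the singular values of $B(R;[h])$. For $r\le q$, the product $s_1\cdots s_r$ is the operator norm of the matrix of all $r\times r$ minors of $B(R;[h])$. It is therefore comparable to the largest absolute value of such a minor, with constants depending only on $h$.

Each minor is a power of $T$ times a minor of the matrix $(1/(i+r))$, and the latter is nonzero by Cauchy's determinant formula. Both $\alpha$ and $\beta$ are nonincreasing, so the highest power of $T$ is obtained from the rows $i_1,\ldots,i_r$ and the columns $1,\ldots,r$. Dividing consecutive products, we get
\[
C_h^{-1}T^{e_r}\le s_r\le C_hT^{e_r},\qquad e_r:=\alpha_{i_r}+\beta_r,
\]
where $C_h$ depends only on $h$. Since $u_j\ge i_r$ if and only if $|R\cap[u_j]|\ge r$, we have
\[
e_r=\#\{j:\nu_j(R)\ge r\}.
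\]
Take $T>C_h^2$. Then $s_r>T^{J-j+1/2}$ if and only if $e_r\ge J-j+1$. Under \eqref{mono} this is equivalent to $\nu_j(R)\ge r$, which holds for exactly $\nu_j(R)$ indices $r\in[q]$.
\end{proof}
\vskip.1in

\begin{proof}[Proof of Theorems \ref{main} and \ref{alln}]
Put $g=\log k$ and $p=k/n$. Except in the proof of \eqref{tail}, $k$ is assumed to be large. All error terms are uniform in $n$.

\vskip.05in
{\it Step 1: upper bounds.} Suppose that $S$ and $S'$ have $k-1$ common elements, and that $M(S\cap S';S\cap S')$ has $q$ eigenvalues in $(-\infty,x]$. By Cauchy's interlacing theorem, each of $M(S;S)$ and $M(S';S')$ has $q$ or $q+1$ eigenvalues there. So $kF_A(x)$ is a Lipschitz function of $S$. The same holds for the left limit $kF_A(x-)$.

We discretize as in \cite{cl09}. Given an integer $N\ge2$, let $z_i=\inf\{x:F(x)\ge i/N\}$ for $1\le i<N$, and let $z_0=-\infty$, $z_N=\infty$. Then $F(z_{i+1}-)-F(z_i)\le1/N$. The monotonicity of $F_A$ and $F$ on each interval $[z_i,z_{i+1})$ gives
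\[
\Delta\le\frac1N+\max_{1\le i<N}\max\bigl\{0,\ F_A(z_i-)-F(z_i-),\ F(z_i)-F_A(z_i)\bigr\}.
\]
For $N=\lfloor\sqrt k\rfloor+1$, Lemma \ref{conc} and a union bound over $2(N-1)$ terms give \eqref{tail}, because $V\le k$. Lemma \ref{conc} also gives
\[
kD(n,k)\le k/N+\Phi(\log 2N).
\]
The choice $N=\lceil\sqrt{kg}\rceil$, with $\Phi(t)\le\sqrt{kt/2}$, proves the upper bound in \eqref{rate} for all $n>k$. The choice $N=\lceil k\sqrt{g/v}\rceil$ gives
\begin{equation}\label{upper}
kD(n,k)\le\sqrt{v/g}+\Phi\bigl(\ell+O(\log g)\bigr).
\end{equation}

\vskip.05in
{\it Step 2: the matrices.} Let
\[
L=\lceil g^7\rceil,\qquad h=\Bigl\lfloor\frac nL\Bigr\rfloor,\qquad w=\Bigl\lceil\frac{2g\sqrt{v+1}}{p}\Bigr\rceil,\qquad J=\Bigl\lfloor\frac{h}{g^4w}\Bigr\rfloor,
\]
and let $u_j=h-(J+1-j)w$ for $1\le j\le J+1$. Then $J\sim k/(2g^{12}\sqrt{v+1})$, and
\begin{equation}\label{param}
\log J=\ell+O(\log g),\qquad L(J+1)\le k,\qquad(1-2g^{-4})n\le Lu_j\le n.
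\end{equation}
For $1\le i\le L$ and $1\le j\le J+1$ let
\[
U_{ij}=(i-1)h+[u_j],\qquad Y_{ij}=|S\cap U_{ij}|-pu_j.
\]
Thus $U_{ij}$ is an initial segment of the $i$th block of length $h$. Given an array $\ep=(\ep_{ij})\in\{0,1\}^{L\times J}$, put
\[
Z_j=\sum_{i=1}^L\ep_{ij}Y_{ij},\qquad Z^*=\max_{j\le J}|Z_j|.
\]
Let $\eta=e^{-g^2}$. We claim that for every $s>0$ and every random array $\ep$ independent of $S$,
\begin{equation}\label{reduce}
\sup_M\pp(k\Delta\ge s-\eta)\ge\pp(Z^*\ge s)-\eta .
\end{equation}

By averaging, it is enough to prove this for a deterministic array. Let $B_i$ be the matrix given by Lemma \ref{switch} for the numbers $u_j$, $c_j=\lfloor pu_j\rfloor$ and $\ep_j=\ep_{ij}$, with the same $T$ for all $i$. Let $B$ be the block diagonal matrix of order $n$ with blocks $B_1,\ldots,B_L$ and a zero block of order $n-Lh$. We take
\[
M=BB^*.
\]

Let $G$ be the event that $|Y_{ij}|\le pw/2$ for all $i\le L$ and $j\le J+1$. Each $Y_{ij}$ is Lipschitz with mean zero, and $pw/2\ge g\sqrt{v+1}$. By Lemma \ref{conc} and \eqref{param},
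\[
\pp(G^c)\le2ke^{-2g^2}\le\eta/(2k).
\]
Let $R_i=\{r\in[h]:(i-1)h+r\in S\}$. For $j\le J$ let $\nu_{ij}$ be the number $\nu_j(R_i)$ of Lemma \ref{switch} for the $i$th block, and let $\nu_{i,J+1}=|R_i|$. On $G$ we have $|\nu_{ij}-pu_j|\le pw/2$ for all $j\le J+1$. Since $pu_{j+1}-pu_j=pw$, condition \eqref{mono} then holds in every block.

The nonzero eigenvalues of $A=M(S;S)$ are the squares of the nonzero singular values of the matrices $B_i(R_i;[h])$. So, with $x_j=T^{2(J-j)+1}$,
\[
k(1-F_A(x_j))=X_j:=\sum_{i=1}^L\nu_{ij}\quad\text{on }G,\qquad 1\le j\le J.
\]
Both sides always lie in $[0,2k]$, so their expectations differ by at most $\eta$. Moreover $X_j-\ee X_j=Z_j$. Hence $k\Delta\ge Z^*-\eta$ on $G$, which proves \eqref{reduce}.

\vskip.05in
{\it Step 3: the case $m\ge g^3$.} Here $v\ge g^3/2$, so \eqref{upper} gives the upper bound in \eqref{gauss}. For the lower bound, fix $j\le J$ and let $\tau=u_jp(1-p)$. Since $v=np(1-p)$, we have $\tau\le v/L$. The hypergeometric variance is $\ee Y_{ij}^2=\tau(n-u_j)/(n-1)$, and Theorem \ref{hoef} gives $\ee Y_{ij}^4\le3\tau^2+\tau$. Using \eqref{param}, we get
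\[
\ee\sum_iY_{ij}^2=(1+O(g^{-4}))v,\qquad\ee\sum_iY_{ij}^4\le\frac{3v^2}{L}+v\le\frac{3v^2}{g^3}.
\]
The squares of the positive and negative parts of $Y_{ij}$ are monotone functions of $|S\cap U_{ij}|$. So by Theorem \ref{na},
\[
\var\sum_iY_{ij}^2\le2\var\sum_i(Y_{ij}^+)^2+2\var\sum_i(Y_{ij}^-)^2\le2\,\ee\sum_iY_{ij}^4\le\frac{6v^2}{g^3}.
\]
Call $j$ {\it regular} if
\[
\sum_iY_{ij}^2\ge(1-1/g)v\quad\text{and}\quad\sum_iY_{ij}^4\le v^2/g^2.
\]
By the inequalities of Chebyshev and Markov, each $j$ is regular with probability $1-O(1/g)$. Markov's inequality for the number of irregular indices shows that, with probability $1-O(1/g)$, at least $J/2$ indices are regular.

Now take $\ep_{ij}=(1+\sigma_{ij})/2$, where the $\sigma_{ij}$ are independent uniform signs, and condition on $S$. The variables $Z_1,\ldots,Z_J$ are then independent. Each $Z_j$ is a constant plus the symmetric variable $W_j=\frac12\sum_i\sigma_{ij}Y_{ij}$, so $\pp(|Z_j|\ge s\mid S)\ge\pp(W_j\ge s\mid S)$ for every $s$. Let $1\le\lambda=O(\sqrt g)$ and
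\[
s=\tfrac12\lambda\sqrt v\,(1-1/g)(1-2\lambda^2/g^2)=\tfrac12\lambda\sqrt v\,(1+O(1/g)).
\]
If $j$ is regular, Lemma \ref{signs} applies to the normalized vector $(Y_{ij})_{i\le L}$ with $\kappa=2/g^2$, and gives $\pp(W_j\ge s\mid S)\ge\rho\lambda^{-1}e^{-\lambda^2/2}$. Therefore
\begin{equation}\label{lower}
\pp(Z^*\ge s)\ge(1-O(1/g))\biggl(1-\exp\Bigl(-\frac{\rho J}{2\lambda}e^{-\lambda^2/2}\Bigr)\biggr).
\end{equation}
Choose $\lambda^2=2\log(J/g^2)=2\ell+O(\log g)$. The right side of \eqref{lower} is then $1-O(1/g)$, and $s=(1+O(g^{-1}\log g))\sqrt{v\ell/2}$. By \eqref{reduce},
\[
kD(n,k)\ge(1-O(1/g))(s-\eta),
\]
which completes the proof of \eqref{gauss}. Since $\ell/v\to0$ in this range, \eqref{general} follows here too.

Suppose now that $n\ge kg$. Then $m=k$, $v=(1+O(1/g))k$ and $\ell=g/2+O(1/g)$, so \eqref{gauss} gives \eqref{rate}. The upper bound in \eqref{sharptail} follows from \eqref{tail}. For the lower bound take $\lambda=2\theta\sqrt g+1$. Then
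\[
s=\theta\sqrt{kg}+\tfrac12\sqrt k+O(\sqrt{k/g})\ge\theta\sqrt{kg}+\eta .
\]
Since $J=k^{1/2+o(1)}$ and $\theta>1/2$, the right side of \eqref{lower} is $k^{1/2-2\theta^2+o(1)}$. The term $\eta=k^{-g}$ is negligible in comparison, so \eqref{reduce} gives \eqref{sharptail}. This proves Theorem \ref{main}.

\vskip.05in
{\it Step 4: the case $m<g^3$.} Now $m=n-k$ and $v=m(1-m/n)\sim m$. By \eqref{slow}, the assertion \eqref{general} is equivalent to
\[
kD(n,k)\sim\Psi:=m\psi(\ell/m).
\]
Note that $\Psi\le m$, and that $\Psi$ is comparable to $\min\{m,\sqrt{mg}\}\ge\sqrt m$. In particular $\sqrt{v/g}=o(\Psi)$, and the upper bound follows from \eqref{upper} and \eqref{slow}.

For the lower bound we first find $a\in(0,1)$ and an integer $r$ such that
\begin{equation}\label{ar}
\pp(\bin(m,a)=r)\ge g/J,\qquad r-ma\ge(1-o(1))\Psi.
\end{equation}
If $m\le\sqrt g$, take $a=1/g$ and $r=m$. This works because $g^{-m}=k^{-o(1)}$ and $J=k^{1-o(1)}$. If $m>\sqrt g$, then $\Psi\to\infty$. Let $t=\log(J/g^5)\sim\ell$, and choose $a\le b$ with $mK(b,a)\le t$ and $m(b-a)\ge m\psi(t/m)-1$. Put $r=\lfloor mb\rfloor$. By \eqref{slow},
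\[
r-ma\ge m\psi(t/m)-2=(1-o(1))\Psi .
\]
In particular $a\le r/m\le b$, so $K(r/m,a)\le K(b,a)$. Since $r$ is a mode of $\bin(m,r/m)$,
\[
\pp(\bin(m,a)=r)=e^{-mK(r/m,a)}\,\pp(\bin(m,r/m)=r)\ge\frac{e^{-t}}{m+1}\ge\frac gJ .
\]
This proves \eqref{ar}.

Let the $\ep_{ij}$ be independent Bernoulli variables with mean $a$, and write $S^c=[n]\setminus S$. Then
\begin{equation}\label{minus}
-Z_j=\sum_i\ep_{ij}|S^c\cap U_{ij}|-\frac{mu_j}{n}\sum_i\ep_{ij}.
\end{equation}
Hoeffding's inequality \cite[Theorem 1]{hoeffding63} gives
\[
\pp\Bigl(\frac1L\sum_i\ep_{ij}>a+g^{-3}\Bigr)\le e^{-2Lg^{-6}}\le k^{-2}.
\]
As $u_j/n\le1/L$ and $J\le k$, with probability at least $1-1/k$ the term subtracted in \eqref{minus} is at most $ma+mg^{-3}$ for all $j$.

By \eqref{param}, the $m$ elements of $S^c$ lie in $m$ different sets among $U_{11},\ldots,U_{L1}$, except with probability at most $2mg^{-4}+m^2/L=O(1/g)$. Given such a set $S$, the first sums in \eqref{minus}, for $1\le j\le J$, are independent $\bin(m,a)$ variables. By \eqref{ar}, one of them equals $r$ with probability at least $1-e^{-g}$. Altogether,
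\[
\pp(Z^*\ge r-ma-mg^{-3})\ge1-O(1/g).
\]
Since $mg^{-3}\le g^{-3/2}\sqrt m=o(\Psi)$, it follows from \eqref{reduce} and \eqref{ar} that $kD(n,k)\ge(1-o(1))\Psi$. This completes the proof of \eqref{general}.

\vskip.05in
{\it Step 5: singular values.} For any square matrix $B$, the squared singular values of $B(S;[n])$ are the eigenvalues of $(BB^*)(S;S)$. So the variable $\Delta$ for the singular value problem for $B$ equals the variable $\Delta$ for the eigenvalue problem for $BB^*$. Hence the upper bounds carry over. So do the lower bounds, because the matrices of Step 2 have the form $BB^*$.
\end{proof}
\vskip.1in

{\it Matrices of zeros and ones.} It remains to prove the assertion of Remark~(iv). Let $d=k^3$. Steps 2 and 3 give a rational symmetric matrix $M$ of order $d$ that achieves the lower bound in \eqref{rate}. The matrices $\xi\xi^*$ with $\xi\in\{0,1\}^d$ span the rational symmetric matrices over the rationals. After multiplying $M$ by a positive integer, we may therefore write $M=\sum_\xi z_\xi\,\xi\xi^*$ with integers $z_\xi$. Take an integer $q>\max|z_\xi|$, and let $C$ be a matrix in which each $\xi$ occurs as a column exactly $z_\xi+q$ times. Then
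\[
CC^*=M+q2^{d-2}(I+\mathbf 1\mathbf 1^*),
\]
where $\mathbf 1$ is the vector of ones. Adding a multiple of $I$ does not affect $\Delta$. By interlacing, the term of rank one changes each of $F_A$ and $F$ by at most $1/k$. So the value of $\ee\Delta$ for the singular values of $k$ random rows of $C$ is within $2/k$ of its value for $M$.

Let $N$ be the number of columns of $C$. Repeat each row of $C$ exactly $N$ times and each column exactly $d$ times. This gives a square matrix of zeros and ones of order $n=dN$. Except with probability at most $k^2/d=1/k$, a random set of $k$ of its rows comes from $k$ distinct rows of $C$. On this event the corresponding set of rows of $C$ is uniformly distributed, and the singular values are those of the submatrix of $C$ multiplied by $\sqrt d$. So $\ee\Delta$ changes by a further $O(1/k)$, which is absorbed by the error term in \eqref{rate}.

\end{document}
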